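\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\alg}{\mathfrak A}

\title{On the width of a black hole horizon and the entropy of its atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marolf estimated, using a locality conjecture, that modes within a distance
$L_c\sim (N^{1/2}\ell_p^{d-2}R/T_H)^{1/d}$ of a spherical horizon cannot be
separated from the black hole. We derive such a cut-off without the conjecture
and find its coefficient. Any operation which transfers the thermal atmosphere to
an exterior memory sends null energy across the horizon, and the horizon moves
outward in response. At leading order in semiclassical gravity, no operation can
complete the transfer below the depth $L_c^d=C_d\,k\,\ell_p^{d-2}/\lambda$, while
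ideal operations reach any greater distance. Here $C_d$ is an explicit number,
$k\propto N$ is the area coefficient of the vacuum mutual information, and
$\lambda$ is the principal eigenvalue of the horizon's stability operator. The
matter may be interacting and the black hole may rotate. We also bound the
atmosphere entropy accessible to any exterior observer. In four dimensions, given
the dominant energy condition on the background, it is at most
$\sqrt{8\pi k S_{BH}}$. For Schwarzschild this is optimal to within a factor of four.
\end{abstract}

\section{Introduction}

Quantum fields in equilibrium with a black hole form a thermal atmosphere whose
entropy diverges at the horizon \cite{tHooft}. Sorkin proposed that gravity
removes the divergence at a distance much greater than the Planck length $\ell_p$
\cite{Sorkin} (see also \cite{Casher}), and Marolf made the proposal relativistic
\cite{Marolf}. He considered $N$ free fields around a spherical black hole of
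radius $R$, area $A$ and temperature $T_H$ in $d$ dimensions. He estimated that
modes within a ``quantum width''
\begin{equation}\label{marolf}
L_c\sim\left(N^{1/2}\ell_p^{d-2}R/T_H\right)^{1/d}
\end{equation}
of the horizon cannot be separated from the hole. The remaining modes then carry an
entropy $NA/L_c^{d-2}$, far below $S_{BH}=A/4G$. The estimate rests on a
conjecture which allows one energy fluctuation to be replaced by a whole shell of
fluctuations of the same sign. Without it, \cite{Marolf} obtained a weaker cut-off
which fails to suppress the entropy for $d\ge6$. The rotating case was left open.

Later work has followed two lines. Freivogel, Speranza and Verlinde \cite{FSV}
computed the graviton-induced variance of the affine distance to a spherical
horizon, up to constants of order one; see \cite{FM} for $d=3$. Their width
depends on the resolution of the probe. The second line is closer to ours. The
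scale $(\ell_p^{d-2}R^2)^{1/d}$ has reappeared in back-reaction estimates
\cite{BDK} and as the distance at which island solutions cease to exist
\cite{HIM,Matsuo,BP}. Bousso and Penington \cite{BP}, building on Brown's analysis
of mining \cite{Brown}, argued that the same scale limits two methods of extracting
the atmosphere of a Schwarzschild hole, namely strings and the timelike tube theorem.
These limits on extraction are order-of-magnitude statements about particular methods.

Here we determine the limit for arbitrary methods. We count part of the atmosphere as
separable from the black hole if an observer can transfer it to a memory while
staying outside the event horizon. We show that the atmosphere beyond a proper
distance $L$ is separable for $L>L_c$, and is not for $L<L_c$, where
\begin{equation}\label{main}
L_c^d=C_d\,\frac{k\,\ell_p^{d-2}}{\lambda},\qquad
C_d=\frac{2\,d^{d/2}}{(d-2)^{(d-4)/2}} .
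\end{equation}
The constant $k$ measures the vacuum mutual information of the matter, and
$\lambda$ is the principal eigenvalue of the stability operator of the horizon.
For Schwarzschild and Reissner--Nordstr\"om black holes
$\lambda=2\pi(d-2)T_H/R$. Thus (\ref{main}) has the scaling of (\ref{marolf}) in
every dimension, with $N^{1/2}$ replaced by $k\propto N$. It needs no locality
conjecture, island rule or model of the apparatus, and it covers interacting
matter and rotating horizons. We also show that the entropy accessible by any
exterior operation is of order $kA/L_c^{d-2}$, with explicit upper and lower
constants. All of these statements are made within semiclassical gravity, at
leading order in $L_c/R$.

Our main tool is the relation between null energy and relative entropy found by
Wall \cite{WallGSL,WallAnt} and proved by Ceyhan and Faulkner \cite{CF}. That it
turns derivatives of vacuum mutual information into minimal null energies has been
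noted in work on the $c$-theorem; see \cite{Rashkov} and the observation of
Kudler-Flam reported there. The idea that extracting radiation sends in a pulse
which moves the horizon appears in \cite{AMM,BP}. What we add is the
optimization over all operations with the displacement of the horizon included,
and the resulting threshold and entropy bound.

Section \ref{read} defines a reading of the atmosphere and bounds its cost in null
energy. Section \ref{width} computes the width and the accessible entropy, and
section \ref{disc} discusses consequences and limitations. The appendix
constructs readings which approach the bound.

\section{Reading near-horizon degrees of freedom}
\label{read}

Consider a stationary black hole in Einstein gravity with a bifurcate Killing
horizon. Let $\kappa=2\pi T_H$ be its surface gravity and $\Sigma$ its compact,
connected bifurcation surface, with coordinates $y$. An integral with no stated
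measure is over $\Sigma$. We set $\hbar=1$, $G=\ell_p^{d-2}$ and
\[
p=(d-2)/2 .
\]
Near $\Sigma$ the metric in the normal directions is $du\,dv$. The exterior is
$u,v>0$, the future horizon is $u=0$, and $\sqrt{uv}$ is proper distance from
$\Sigma$. For functions $u_1(y)$ and $v_1(y)$ we write
\[
W(u_1,v_1)=\{u>u_1,\ v>v_1\},\qquad W'(u_1,v_1)=\{u<u_1,\ v<v_1\}
\]
for the two complementary wedges on the surface $(u_1,v_1)$. The algebra of a
region $X$ is $\alg(X)$.

The fields start in the Hartle--Hawking state $\Omega$. As is customary, we enclose
them by a wall, corotating if necessary, so that a distant heat bath is not counted
as atmosphere. The second exterior $B_0=W'(0,0)$ serves only to purify the thermal
state.

Let $R$ now denote the shortest length scale of the background near $\Sigma$. We work at
distances $L\ll R$ and keep the leading order in $L/R$. All profiles on $\Sigma$,
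including that of the perturbed horizon, are smeared over transverse distances
much greater than $L$. The energy densities of interest, $k/L^d$, will turn out to produce
curvatures of order $\lambda\lesssim R^{-2}$. They change the metric in a region of
size $L$ only at order $L^2/R^2$. The matter can therefore be treated on the fixed
background, which is flat on the scale $L$.

We use two standard properties of the matter. The first is that the
vacuum-subtracted modular Hamiltonian of $W(u_1,v_1)$ is
\begin{equation}\label{K}
K=2\pi\int\!\int_{v_1}^\infty dv\,(v-v_1)\,T_{vv}\big|_{u=u_1}.
\end{equation}
This holds for arbitrary cuts of a null plane or Killing horizon
\cite{WallGSL,FLPW,CTT}, and so at leading order on any surface $u=u_1(y)=O(L)$.
Gravitons may be included by counting their shear term as part of $T_{vv}$. We write
\[
\PP(y)=\int_{-\infty}^\infty dv\,\langle T_{vv}\rangle .
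\]
This is the conserved null momentum per unit area, so at leading order it is the
same on each of these surfaces.

The second property concerns the vacuum mutual information $I_0$ of two wedges
separated by a thin gap. For matter which is scale invariant at the scale of the
gap,
\begin{equation}\label{I0}
I_0\big(W(u_2,v_2):W'(u_1,v_1)\big)=\int\frac{k}{[(u_2-u_1)(v_2-v_1)]^{p}} .
\end{equation}
The bracket is the squared proper width of the gap. The constant $k$ is finite,
independent of any regulator, and additive over decoupled fields. A real massless
scalar in $d=4$ has $k\approx5.5\times10^{-3}$ \cite{CH}. Equation (\ref{I0}) is the
cut-off independent counterpart of the mode count $NA/L^{d-2}$ in \cite{Marolf}.

Now give an observer a laboratory of arbitrarily large finite dimension, initially
in a pure state $|0\rangle$. It consists of a memory $M$ and a remainder $E$. An
\emph{operation} localized in $D=W(u_D,0)$, with $u_D\geq 0$, is an isometry $\UU$ built from
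$\alg(D)$ and laboratory operators. This includes any sequence of measurements,
feedback and swaps performed in $D$. The memory records the field observables
$\Phi(m)=\langle0|\UU^\dagger m\,\UU|0\rangle$, where $m$ acts on $M$.

Let $X=W(u_X,v_X)$ be a smaller wedge, with $u_X>u_D$ and $v_X>0$. Its edge lies
at the depth
\[
L(y)=\sqrt{u_Xv_X}.
\]
We call the operation a \emph{reading of $X$} if every $\Phi(m)$ lies in $\alg(X)$.
The observer may still do anything else in $D$, and in particular may try to
repair the disturbance.

For any region $B$ in $D'=W'(u_D,0)$, the final state of $M$ and $B$ is obtained
by applying the channel $\Phi$ to the vacuum state of $X$ and $B$. Data processing
therefore gives
\begin{equation}\label{dp}
I(M:B)\le I_0(X:B).
\end{equation}
For a general operation the same holds with $X$ replaced by $D$. We measure the
quality of a reading by its \emph{deficit}
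\begin{equation}
\delta=I_0(X:D')-I(M:D')\ \ge 0 .
\end{equation}
It vanishes if the contents of $X$ have been transferred completely to $M$.

Information about the far side of the horizon has a cost in null energy. For any
operation in $D$, any $0\le u_1\le u_D$ and any smooth $f(y)\ge0$,
\begin{equation}\label{cost}
I\big(M:W'(u_1,0)\big)-I\big(M:W'(u_1,-f)\big)\ \le\ 2\pi\int f\,\PP .
\end{equation}
To see this, let $W_f=W(u_1,-f)$, and let $K_f$ be its modular Hamiltonian. The
operation commutes with $\alg(W_f')$, so the state of $W'_f$ is still the vacuum.
Call its entropy $S_f$. This is also the vacuum entropy of $W_f$. Since the total
state is pure,
\[
S(W_fE)=S(W_f'M)=S_f+S(M)-I(M:W_f').
\]
The relative entropy between the final state $\rho$ on $W_fE$ and the product
$\Omega\otimes\rho_E$ is then
\[
\langle K_f\rangle+S_f+S(E)-S(W_fE)=\langle K_f\rangle+I(M:W_f')+S(E)-S(M).
\]
The divergent term $S_f$ has cancelled; the regulator-free form of this step is the
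sum rule of \cite{CF}. Relative entropy cannot increase on restriction from $W_f$
to $W_0$, so
\[
I(M:W_0')-I(M:W_f')\le\langle K_f\rangle-\langle K_0\rangle .
\]
Finally $\langle T_{vv}\rangle$ vanishes for $v<0$, and (\ref{K}) shows that the
right side is $2\pi\int f\PP$. This proves (\ref{cost}). Its left side is
non-negative, so in particular $\PP\ge0$.

\section{Computing the width}
\label{width}

We first find how the event horizon responds to $\PP$. The geometry at $v<0$ is
unperturbed, and there the new horizon is some null surface $u=h(y)$. Its expansion
along $\partial_v$ at $v=0$ is given by the first variation formula \cite{AMS},
$\theta=\frac12\LL h$, where
\begin{equation}\label{stab}
\LL=-\nabla^2+2\,\omega\cdot\nabla+\nabla\cdot\omega-|\omega|^2+Q,\qquad
Q=\tfrac12{\cal R}_\Sigma-G_{ab}\,l^an^b .
\end{equation}
Here $\omega$ is the connection on the normal bundle of $\Sigma$, ${\cal R}_\Sigma$
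is the scalar curvature of $\Sigma$, and $l,n$ are future null normals with
$l\cdot n=-1$. The factor $\frac12$ arises because $g_{uv}=\frac12$.

The expansion of an event horizon vanishes at late times. The quadratic terms in the
Raychaudhuri equation are of relative order $L^2/R^2$, so we may integrate
$\partial_v\theta=-8\pi G\langle T_{vv}\rangle$ to obtain
\begin{equation}\label{shift}
\LL h=16\pi G\,\PP .
\end{equation}
This is the shock wave equation of Dray and 't~Hooft \cite{DtH}.

The operator $\LL$ need not be self-adjoint. However, it shares with $\LL^\dagger$ a real
principal eigenvalue $\lambda$, for which both have positive eigenfunctions
\cite{AMS}. We assume that the horizon is stable, $\lambda>0$, and verify this below
for Kerr--Newman. Then $\LL^{-1}$ preserves positivity, so $h\ge0$, with $h>0$ everywhere
unless $\PP\equiv0$.

We call an operation \emph{admissible} if $h\le u_D$, so that it takes place outside
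the horizon which it creates. This is no restriction on an exterior observer, since
actions behind the horizon affect neither the memory nor the horizon.

Given a depth profile $L(y)$, the Krein--Rutman theorem applied to $\LL^{-1}L^{-d}$
provides a number $\Lambda>0$ and positive functions $\psi,\chi$ with
\begin{equation}\label{eig}
\LL\psi=\Lambda L^{-d}\psi,\qquad \LL^\dagger\chi=\Lambda L^{-d}\chi .
\end{equation}
Define
\begin{equation}\label{alpha}
c_p=\frac{(p+1)^{p+1}}{p^p},\qquad C_d=8p\,c_p,\qquad
\alpha=\frac{\Lambda}{C_dGk}.
\end{equation}
This $C_d$ agrees with (\ref{main}). For constant $L$ we have $\Lambda=\lambda L^d$,
and so $\alpha=(L/L_c)^d$.

\medskip\noindent{\bf Result 1.} {\it
(a) Suppose $\alpha<1$, and normalize $\chi$ so that $z=\chi/v_X$ has maximum $1$.
Every admissible reading of $X$ has
\begin{equation}\label{nogo}
\delta\ \ge\ \frac{d-2}{2d}\,(1-\alpha)^2\int\frac{k\,z}{L^{d-2}} .
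\end{equation}
(b) Suppose $\alpha>1$, and place the edge of $X$ at $u_X=\psi$, $v_X=L^2/\psi$.
Then $X$ has admissible readings with arbitrarily small deficit.}
\medskip

For a round sphere in a spherical background $z=1$. The deficit is then a definite
fraction of $kA/L^{d-2}$, the full mutual information between $X$ and $B_0$. The
choice made in (b) only fixes the Killing time at which each part of the edge sits.

To prove (a), put $t=u_D/u_X\in[0,1)$ and apply (\ref{cost}) with $u_1=u_D$ and
$f=s\chi$, where $s>0$. The first term on the left is $I_0(X:D')-\delta$, and the
second is bounded by (\ref{dp}). Using (\ref{I0}),
\begin{equation}\label{step1}
2\pi s\int\chi\PP\ \ge\ \int\frac{k}{L^{2p}(1-t)^p}\Big[1-(1+sz)^{-p}\Big]-\delta .
\end{equation}
Taylor's theorem and $z\le1$ show that the bracket is at least
$psz\,[1-\frac12(p+1)s]$.

On the other hand, (\ref{shift}), (\ref{eig}) and admissibility give
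\begin{equation}\label{step2}
2\pi\int\chi\PP=\frac{\Lambda}{8G}\int\frac{\chi h}{L^d}
\le\frac{\Lambda}{8G}\int\frac{\chi u_D}{L^d}
=\alpha p\int\frac{k\,z}{L^{2p}}\,c_p\,t .
\end{equation}
The function $t(1-t)^p$ has its maximum $1/c_p$ at $t=1/(p+1)$. Hence
$c_pt\le(1-t)^{-p}$, and (\ref{step1}) and (\ref{step2}) combine to give
\[
\delta\ \ge\ ps\Big[1-\alpha-\tfrac12(p+1)s\Big]\int\frac{k\,z}{L^{2p}(1-t)^p}.
\]
Choosing $s=(1-\alpha)/(p+1)$ and using $(1-t)^{-p}\ge1$ yields (\ref{nogo}).

For (b) we use the fact, shown in the appendix, that (\ref{cost}) can be saturated.
For any $D$ there is a sequence of readings of $X$ with $\delta\to0$ whose smeared
flux tends to
\begin{equation}\label{Pstar}
\PP_*=\frac{1}{2\pi}\,\frac{p\,k}{(u_X-u_D)^p\,v_X^{\,p+1}} .
\end{equation}
Take $u_D=u_X/(p+1)$, for which $(1-t)^{-p}=c_pt$. Since $u_D$ is then a multiple of
$\psi$,
\[
16\pi G\,\PP_*=C_dGk\,L^{-d}u_D=\alpha^{-1}\LL u_D .
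\]
By (\ref{shift}), the smeared horizon profile tends to $u_D/\alpha<u_D$. Readings
sufficiently far along the sequence are therefore admissible, which proves (b).

\medskip
Let us evaluate the threshold. Exchanging $u$ and $v$ reverses $\omega$ and turns
$\LL$ into $\LL^\dagger$. For any positive function $\phi$, the cut
$v=\epsilon\phi(y)$ of the future horizon thus has expansion
$\frac\epsilon2\LL^\dagger\phi$ along $\partial_u$, to first order in $\epsilon$.
Normalize its ingoing null normal by $n\cdot\xi=-1$, where $\xi=\kappa v\partial_v$
is the Killing generator. The expansion $\theta_n$ is then independent of
$\epsilon$, because the Killing flow rescales $\epsilon$. It follows that
\begin{equation}\label{thetan}
\LL^\dagger\phi=-\kappa\,\theta_n\,\phi
\end{equation}
(compare \cite{Mars}). Suppose $\theta_n<0$. Integrating (\ref{thetan}) against the
principal eigenfunction of $\LL$ shows that $\lambda$ lies between the minimum and
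maximum of $\kappa|\theta_n|$. Comparison with (\ref{eig}) also shows that the profile
$L^d=C_dGk/\kappa|\theta_n|$ is exactly critical.

For a spherical black hole $\lambda=\kappa|\theta_n|$. In the
Reissner--Nordstr\"om family, with any cosmological constant, $|\theta_n|=(d-2)/R$
and
\begin{equation}
L_c^d=\frac{d^{d/2}}{\pi(d-2)^{(d-2)/2}}\;\frac{k\,\ell_p^{d-2}R}{T_H}.
\end{equation}
For four-dimensional Schwarzschild this reads $L_c^4=32\,k\,\ell_p^2R^2$. With $N$
scalars, $L_c\approx0.65\,N^{1/4}\sqrt{\ell_pR}$.

For Kerr--Newman with spin parameter $a$, use cuts of constant ingoing time $\tau$,
and let $\varrho^2=r_+^2+a^2\cos^2\vartheta$. On the horizon $\xi\cdot\nabla\tau=1$,
$|\nabla\tau|^2=a^2\sin^2\vartheta/\varrho^2$ and $\Box\tau=2r_+/\varrho^2$. The
ingoing normal is $n=-\nabla\tau+\frac12|\nabla\tau|^2\xi$. Using
$\nabla_a(\xi^2)=-2\kappa\xi_a$ we find
\[
-\theta_n=\Box\tau+2n^a\xi^b\nabla_a\nabla_b\tau=\Box\tau-\kappa|\nabla\tau|^2
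=\frac{2r_+-\kappa a^2\sin^2\vartheta}{\varrho^2}.
\]
Since $\kappa(r_+^2+a^2)\le2r_+$, this lies between $2r_+/(r_+^2+a^2)$ and $2/r_+$.
Thus $\lambda>0$, and for all non-extremal spins and charges
\begin{equation}
\frac{8k\ell_p^2\,r_+}{\pi T_H}\ \le\ L_c^4\ \le\
\frac{8k\ell_p^2\,r_+}{\pi T_H}\Big(1+\frac{a^2}{r_+^2}\Big).
\end{equation}
If the depth may vary with latitude, an exactly critical profile is
$L^4=32k\ell_p^2\varrho^2/[\kappa(2r_+-\kappa a^2\sin^2\vartheta)]$.

\medskip
We turn to the entropy. Result 1 leaves open the possibility that an observer
might learn much more by reading incompletely at much smaller distances. To exclude
this, define the \emph{accessible entropy} $S_{\rm acc}$ as the supremum of
$J=I(M:B_0)$ over all admissible operations. For a classical record, $J$ is the
Holevo information about the purifier of the initial thermal state, and so measures
how much of that state's entropy has been resolved. Let $\psi,\chi$ now be the
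principal eigenfunctions of $\LL$ and $\LL^\dagger$, and normalize $w=\psi\chi$ to
have mean $1$ over $\Sigma$. An overline denotes this mean.

\medskip\noindent{\bf Result 2.} {\it With $b_d=(p+1)\,c_p^{\,p/(p+1)}$,
\begin{equation}\label{ent}
\frac{kA}{L_c^{d-2}}\ \le\ S_{\rm acc}\ \le\
b_d\,\big(\,\overline{w^{-p}}\,\big)^{2/d}\,\frac{kA}{L_c^{d-2}} .
\end{equation}
For spherical black holes $w=1$, and in four dimensions $b_4=4$. If $d=4$ and
$G_{ab}l^an^b\ge0$ on $\Sigma$, then also}
\begin{equation}\label{univ}
S_{\rm acc}\ \le\ \sqrt{8\pi k\,S_{BH}} .
\end{equation}

The lower bound comes from the readings of Result 1(b). By the appendix they have
$J\to I_0(X:B_0)=kA/L^{d-2}$, for any constant $L>L_c$.

For the upper bound we may assume $h>0$, since otherwise $\PP\equiv0$, the fields
remain in the vacuum, and $J=0$. An admissible operation is localized in $W(h,0)$.
Apply (\ref{cost}) with $u_1=0$ and $f=x/h$, where $x(y)$ is any positive function.
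By (\ref{dp}) and (\ref{I0}), $I(M:W'(0,-f))\le\int k/(hf)^p$. Using (\ref{shift})
for the flux, we obtain
\begin{equation}\label{Jx}
J\ \le\ \int\frac{k}{x^p}+\frac1{8G}\int x\,\frac{\LL h}{h}.
\end{equation}

It remains to eliminate $h$. Writing $h=\psi e^g$, one has
\[
e^{-g}\LL h=\lambda\psi+(\LL-\lambda)(\psi g)-\psi|\nabla g|^2 .
\]
The middle term integrates to zero against $\chi$, so $\int w\,\LL h/h\le\lambda A$.
Setting $x=x_0w$ in (\ref{Jx}) then gives
\[
J\le kA\,\overline{w^{-p}}\,x_0^{-p}+\frac{\lambda A}{8G}\,x_0 .
\]
Substituting $\lambda/8G=p\,c_pk/L_c^d$ and minimizing over $x_0$ yields (\ref{ent}).

Alternatively, (\ref{stab}) can be rewritten as in \cite{GS},
\[
\frac{\LL h}{h}=\nabla\cdot(\omega-\nabla\ln h)-|\omega-\nabla\ln h|^2+Q .
\]
Thus $\int\LL h/h\le\int Q$, and in $d=4$ this is at most $4\pi$ by the
Gauss--Bonnet theorem. Taking $x$ constant gives $J\le kA/x+\pi x/2G$, whose minimum
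is (\ref{univ}). For Schwarzschild, (\ref{univ}) coincides with the upper bound in
(\ref{ent}).

\section{Discussion}
\label{disc}

We have found the distance at which a black hole's atmosphere ceases to be
separable from the hole. The derivation explains why the shell model of
\cite{Marolf} gives the right scaling. That model needs energy of one sign in every
cell of the horizon, and (\ref{cost}) shows that reading the cells supplies it. The
energy also has one sign for every species, which is why $N$ replaces $N^{1/2}$.

The suppression of the entropy is correspondingly stronger. It grows as $N^{2/d}$,
where (\ref{marolf}) gave $N^{(d+2)/2d}$. Indeed
\[
\frac{kA}{L_c^{d-2}}=\frac{4}{C_d}\,\lambda L_c^2\,S_{BH},
\]
which is small compared with $S_{BH}$ whenever $L_c\ll R$, for any $N$ and $d$.
Result 2 does not limit the entropy radiated over the lifetime of the hole. Quanta
collected much later are entangled with modes in $0<u<h$. Those modes belonged to the
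original exterior, so such quanta do not contribute to $J$.

The width is a collective effect, and is not a local property of one cell. Suppose
that only a disc of radius $\sigma$ is read, with $L\ll\sigma\ll R$ and
$\lambda\sim R^{-2}$. This is the limit of Result 1 in which $L^{-d}$ vanishes outside
the disc. In $d=4$ the Green function of $\LL$ on the disc is
$\frac1{2\pi}\ln(R/\sigma)$ to leading logarithmic order. Then (\ref{eig}) gives
$\Lambda\approx2L^4/[\sigma^2\ln(R/\sigma)]$, and the threshold is
\[
L^4\approx16\,k\,\ell_p^2\,\sigma^2\ln(R/\sigma).
\]
For $d>4$ it is $L^d\sim k\ell_p^{d-2}\sigma^2$. A small patch can thus be read much
closer to the horizon than the whole surface can.

Masses and running couplings are easily included for a spherical hole. Let $i(\ell)$
be the vacuum mutual information per unit area across a gap of width $\ell$. Then
(\ref{Pstar}) becomes $2\pi v_X\PP_*=\frac12\ell|i'(\ell)|$, where
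$\ell^2=L^2-u_Dv_X$. Admissibility requires $\lambda u_D\ge16\pi G\PP_*$, so
\[
L_c^2=\min_\ell\Big[\ell^2+\frac{4G}{\lambda}\,\ell\,|i'(\ell)|\Big].
\]

Several limitations should be kept in mind. First, we have used the semiclassical
Einstein equation throughout, and have not computed the variance of the horizon's
position. The observable of \cite{FSV} is a different one, referred to a probe sent
from far away. Our distances are measured from the black hole's own bifurcation
surface.

Second, Result 1(b) and the lower bound in (\ref{ent}) concern ideal operations. We
account for the flux which they send across the horizon, but not for the weight of a
material apparatus or for the gravitational field of the outgoing radiation. Real
equipment may do worse \cite{Brown}. Result 1(a) and the upper bounds apply to any
equipment which leaves the near-horizon region weakly curved, since whatever it drops
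into the hole only adds positive null momentum.

Finally, the condition $L_c\ll R$ requires $T_H\gg k\ell_p^{d-2}/R^{d-1}$ for a
nearly extreme hole. Colder black holes, including exactly extreme ones, lie outside
our approximation.

\appendix
\section{An optimal reading}

Here we construct the readings used in Result 1(b). Fix $X\subset D$. For
$0\le s<1$ let $B(s)=W'(u_D,sv_X)$, so that $B(0)=D'$. By (\ref{I0}) and (\ref{Pstar}),
\begin{equation}\label{Fzero}
I_0(X:B(s))=F_0\,(1-s)^{-p},\qquad F_0=I_0(X:D'),\qquad pF_0=2\pi\int v_X\PP_* .
\end{equation}

We need the following theorem of Ceyhan and Faulkner \cite{CF}, conjectured in
\cite{WallAnt}; see also \cite{HL}. Let ${\cal N}(s)$ be an increasing family of
algebras forming half-sided modular inclusions with respect to a reference vector.
Let $P\ge0$ be the generator of translations in $s$. Suppose that a state $\Psi$ has
finite $\langle P\rangle$, and finite relative entropy with respect to the reference
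vector on both ${\cal N}(s)$ and its commutant. Let $S(s)$ be the relative entropy on
${\cal N}(s)$. Then for almost every $s$,
\begin{equation}\label{ant}
\frac{dS}{ds}=2\pi\inf_{V}\,\langle V\Psi|P|V\Psi\rangle ,
\end{equation}
where $V$ ranges over isometries in the commutant of ${\cal N}(s)$.

The first step is to read $X$ at some finite cost. Fix a small $\epsilon>0$. The
algebra $\alg(X)$ is hyperfinite \cite{BDF}, so it is generated by an increasing
sequence of matrix algebras. By the martingale property of relative entropy \cite{OP},
their vacuum mutual informations with $D'$ and $B_0$ converge to those of $X$. Choose
one of them, of size $n\times n$, for which both are within $\frac12\epsilon^2F_0$ of
their limits. Take $M$ and $E$ to be $n$-dimensional, and let $e^{iH}$ swap this matrix
algebra with $M$. Here $H$ is a bounded self-adjoint element of $\alg(X)\otimes M$.

The swap may have infinite energy. We therefore smear $H$ with a smooth approximate
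identity over those boosts and translations of the near-horizon $(u,v)$ plane which map
$X$ into itself. The resulting operator $\tilde H$ still lies in $\alg(X)\otimes M$,
and $\UU_1=e^{i\tilde H}$ is smooth under these symmetries. The state
$\Psi=\UU_1(\Omega\otimes|0\rangle)$ thus has finite null momentum and finite boost
energy. As the smearing is removed, $\UU_1\to e^{iH}$ strongly. Mutual information is
lower semicontinuous \cite{OP}, so for narrow enough smearing
\begin{equation}\label{good}
I(M:D')\ge F_0-\epsilon^2F_0,\qquad I(M:B_0)\ge I_0(X:B_0)-\epsilon^2F_0 .
\end{equation}

The second step is to lower the cost without touching the record. Let
$F(s)=I(M:B(s))$ in the state $\Psi$. This function is non-decreasing. By (\ref{dp}),
(\ref{Fzero}) and (\ref{good}),
\[
\int_0^\epsilon F'(s)\,ds\le F(\epsilon)-F(0)\le
F_0\big[(1-\epsilon)^{-p}-1+\epsilon^2\big].
\]
Hence $F'(s)\le[p+O(\epsilon)]F_0$ on a subset of $(0,\epsilon)$ of positive measure.

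Now apply (\ref{ant}) to ${\cal N}(s)=\alg(B(s))\otimes M$. As reference vector take the
product of $\Omega$ with a maximally entangled state of $ME$. By (\ref{K}) these
algebras form half-sided modular inclusions, with $\langle P\rangle=\int v_X\PP$. The
relative entropy on ${\cal N}(s)$ is $F(s)+\ln n-S(M)$, which is finite and has
derivative $F'(s)$. The relative entropy on the commutant differs from it by the
expectation value of the full modular Hamiltonian, which is finite by the smearing.

It follows that for some $s\in(0,\epsilon)$ there is an isometry $\UU_2$, acting on
$W(u_D,sv_X)\subset D$ and on $E$, such that the state $\UU_2\Psi$ has
\begin{equation}\label{upper}
\int v_X\PP\le[1+O(\epsilon)]\int v_X\PP_* .
\end{equation}
Since $\UU_2$ commutes with $M$ and with $\alg(D')$, the product $\UU_2\UU_1$ is a reading
of $X$ localized in $D$, and it still satisfies (\ref{good}).

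It remains to show that the flux is correctly distributed over $\Sigma$. Let $f\ge0$ be
smooth, and apply (\ref{cost}) to $\epsilon f$ as in (\ref{step1}). Since
$\delta\le\epsilon^2F_0$, this gives
\[
\int f\PP\ge\int f\PP_*-O(\epsilon).
\]
For $0\le f\le v_X$, use this inequality for both $f$ and $v_X-f$. Together with
(\ref{upper}) it shows that $\int f\PP\to\int f\PP_*$ as $\epsilon\to0$. By linearity
the same holds for every smooth $f$.

Finally, the value of $h$ smeared against a smooth function $\beta$ is
$16\pi G\int f\PP$ with $f=(\LL^\dagger)^{-1}\beta$. The smeared horizon profile therefore
converges to $16\pi G\,\LL^{-1}\PP_*$, as required in section \ref{width}.

\end{document}
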